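\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Incomplete delocalization in banded non-Hermitian random matrices obeying Dale's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-Hermitian random matrices that describe a ring of neural clusters, with a directional bias $g$ and random signs obeying Dale's law. For a ladder with two neurons per cluster, Huang and Nelson found numerically that extended states lie on contours of the Lyapunov exponents, and concluded that a strong bias delocalizes every state. We prove the contour picture for any number $m\ge2$ of neurons per cluster, with fixed or random symmetric couplings inside the clusters, and we show that the conclusion fails. Every eigenstate between the contours is exponentially localized about a single center. For almost every $g$, all but a vanishing fraction of the states on the contours are extended. However large the bias, each of the $m-1$ regions between successive contours holds a positive fraction of all states. These localized states are created by the bias, far from the unbiased spectrum. Averaged over any fixed window of $g$, their fraction is asymptotic to $\kappa e^{-4g}$, where $\kappa>0$ is given by the Lyapunov exponents of a matrix Brownian motion. We also show that, for strong rung coupling, the inner contour of the two-leg ladder appears before the diabolic point is reached.
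\end{abstract}

\maketitle

\section{Introduction}

Disorder localizes the eigenstates of Hermitian tight binding models in one dimension \cite{anderson}. A non-Hermitian directional bias can undo this localization on a ring \cite{hn}, and for a single chain the delocalized eigenvalues are known rigorously to lie on a level curve of the Lyapunov exponent \cite{gk}. Chains with hoppings of random sign \cite{fz} show a similar transition, and they serve as models of sparse neural networks \cite{ahn}. In these single-channel systems, with bounded disorder, a large enough bias leaves no exponentially localized states.

Much less is established when there are several channels. Molinari identified the eigenvalue loops of a strip with level curves of the transfer matrix exponents \cite{molinari}. Goldsheid and Sodin noted that the full spectrum of a strip is expected to involve all the Lyapunov exponents \cite{gs}. Sun and Hu derived a general relation between the density of states and the sum of the positive exponents, and associated localized modes with regions of zero winding number \cite{sunhu}. Such a relation does not decide whether the density between two loops vanishes, nor does it prove that the eigenstates there are localized.

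Our starting point is the work of Huang and Nelson \cite{huang} on a two-leg ladder with random signs. Their numerical study gives the following picture. Extended states lie on the contours $\gamma_2=g$ and $\gamma_1=g$ of the two positive Lyapunov exponents, and localized states lie in between. The second contour appears when $g$ passes a diabolic value $g_c$, and all states eventually delocalize as $g$ grows. They also ask what happens for larger unit cells, including clusters with dense random connections. Here we prove the first part of this picture for cells of any size, and show that the other two parts need to be revised.

\subsection{Neural clusters on a ring}

Consider $N$ unit cells on a ring, each with $m\ge2$ neurons, and let $\psi_j\in\CC^m$ be the amplitudes in cell $j$. In units of the intercell hopping $t$, the connectivity matrix acts as
\begin{equation}\label{eq:model}
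(M\psi)_j=e^{g}\Sigma_{j+1}\psi_{j+1}+e^{-g}\Sigma_{j-1}\psi_{j-1}+U_j\Sigma_j\psi_j ,
\end{equation}
with $g\ge0$ and indices taken modulo $N$. Dale's law enters through the diagonal matrices $\Sigma_j$, whose entries are independent and equal to $\pm1$ with equal probability.

The intracell couplings $U_j$ are real symmetric matrices with zero diagonal and $\|U_j\|\le u_{\max}$. They are independent and identically distributed (i.i.d.), and independent of the signs. We assume that the support of their distribution contains a matrix $U_*$ whose nonzero entries form a connected graph on the $m$ neurons. The ladder of Ref.~\cite{huang} is the case $m=2$ and $U_j=u\sigma_x$, where $u>0$ and $\sigma_x$ is the Pauli matrix. For limits in $N$, we use the first $N$ cells of one infinite sequence.

Setting $\chi_j=e^{gj}\Sigma_j\psi_j$ and $X_j=(\chi_j,\chi_{j-1})$ turns $M\psi=\lambda\psi$ into $X_{j+1}=T_jX_j$, where
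\begin{equation}\label{eq:T}
T_j=\begin{pmatrix}V_j&-1\\1&0\end{pmatrix},\qquad V_j=\lambda\Sigma_j-U_j .
\end{equation}
These complex symplectic matrices do not depend on $g$. We measure the size of an eigenstate near cell $j$ by the periodic function
\begin{equation}
y_j=e^{-gj}\|X_j\|=\big(\|\psi_j\|^2+e^{-2g}\|\psi_{j-1}\|^2\big)^{1/2}.
\end{equation}

\subsection{Lyapunov contours and the localized fraction}

The product $\Pi_n=T_n\cdots T_1$ has Lyapunov exponents $\gamma_1(\lambda)\ge\dots\ge\gamma_{2m}(\lambda)$, with $\gamma_{2m+1-k}=-\gamma_k$. We will see that they are continuous and distinct for $\lambda\ne0$. The partial sums $\Gamma_k=\gamma_1+\dots+\gamma_k$ are subharmonic, so
\begin{equation}
\mu_k=\frac{1}{2\pi m}\nabla^2\Gamma_k
\end{equation}
is a positive measure on the complex plane. The contours $\gamma_k=g$ separate the open regions
\begin{equation}
D_k(g)=\{\lambda\ne0:\ \gamma_{k+1}(\lambda)<g<\gamma_k(\lambda)\},
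\end{equation}
where $0\le k\le m$ and $\gamma_0=\infty$. We define
\begin{equation}\label{eq:rho}
\rho(g)=\sum_{k=1}^m\mu_k\big(D_k(g)\big).
\end{equation}
Our first two results show that $\rho(g)$ is the fraction of localized states.

\medskip\noindent\textbf{Result 1 (states between the contours).}
\emph{Fix $g\ge0$ and $1\le k\le m$. Almost surely, the normalized eigenvalue distribution converges to $\mu_k$ against continuous functions with compact support in $D_k(g)$. For each compact $K\subset D_k(g)$ and $\epsilon>0$ there is a constant $C$ such that, almost surely for all large $N$, every right eigenstate with eigenvalue $\lambda\in K$ obeys}
\begin{equation}\label{eq:loc}
\frac{y_{j_0+s}}{y_{j_0}}\le N^C\Big[e^{-(g-\gamma_{k+1}-\epsilon)s}+e^{-(\gamma_k-g-\epsilon)(N-s)}\Big]
\end{equation}
\emph{for $0\le s\le N$, where $j_0$ maximizes $y_j$. A compact subset of $D_0(g)$ almost surely contains no eigenvalue for large $N$.}

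\medskip
Even in a single chain, the logarithm of a delocalized eigenstate wanders like a random walk \cite{silvestrov}. We therefore use ``extended'' to mean the absence of exponential decay. Call an eigenvalue \emph{$\eta$-localized} if it has an eigenstate with $\min_jy_j\le e^{-\eta N}\max_jy_j$. Let $\rho_{N,\eta}$ be the fraction of such eigenvalues, counted with algebraic multiplicity.

\medskip\noindent\textbf{Result 2 (states on the contours).}
\emph{For Lebesgue almost every $g$ and every $\delta>0$, the probability that $|\rho_{N,\eta}-\rho(g)|>\delta$ tends to zero as $N\to\infty$, for all sufficiently small $\eta>0$.}

\medskip
The next two results describe how the localized fraction depends on the bias.

\medskip\noindent\textbf{Result 3 (delocalization is incomplete).}
\emph{For every $g>\ln(1+2u_{\max})$ and every $1\le k\le m-1$, we have $\mu_k(D_k(g))>0$. For the two-leg ladder, put $g_c=\cosh^{-1}(u/2)$ if $u>2$ and $g_c=0$ otherwise. Then $\rho(g)>0$ for every $g>g_c$, and for all but at most one $g\le g_c$. There is no exception if $u\le2$.}

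\medskip\noindent\textbf{Result 4 (strong bias).}
\emph{For every fixed $h>0$,}
\begin{equation}\label{eq:law}
\lim_{g_0\to\infty}\frac1h\int_{g_0}^{g_0+h}e^{4g}\rho(g)\,dg=\kappa ,
\end{equation}
\emph{where}
\begin{equation}\label{eq:kappa}
\kappa=\frac{1}{2\pi m}\sum_{a=1}^m\int_0^{2\pi}\big[4f_a(\theta)^2-f_a'(\theta)^2\big]\,d\theta>0
\end{equation}
\emph{and the $f_a(\theta)$ are the Lyapunov exponents of the matrix Brownian motion in Eq.~(\ref{eq:sde}). For the two-leg ladder, $\kappa=\kappa_0u^4$ with a pure number $0<\kappa_0\le1$.}

\medskip
The density $\mu_k$ in Result 1 is the one given by the relation of Ref.~\cite{sunhu}. We include its short proof because the other results use it.

\subsection{Outline}

In Section~\ref{sec:transfer}, we obtain the transfer matrix estimates used throughout. In Section~\ref{sec:states}, we apply them to the eigenstates of the ring and prove Results 1 and 2. In Section~\ref{sec:persist}, we show that rare ordered stretches force a positive density between the contours, which gives Result 3. We also reexamine the diabolic point there. Section~\ref{sec:strong} treats strong bias and proves Result 4, and Section~\ref{sec:discussion} discusses consequences and open questions.

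\section{Transfer matrix method for the $m$-leg ladder}\label{sec:transfer}

For a matrix $B$ with singular values $s_1\ge s_2\ge\cdots$, write
\begin{equation}
F_k(B)=\ln\|\Lambda^kB\|=\ln(s_1\cdots s_k),
\end{equation}
where $\Lambda^k$ is the exterior power and $F_0=0$. The function $F_k(\Pi_n)$ is nonnegative and subharmonic in $\lambda$. By subadditivity, $\Gamma_k$ is the infimum of $n^{-1}\E F_k(\Pi_n)$, and is its decreasing limit along $n=2^l$. Hence $\Gamma_k$ is subharmonic and upper semicontinuous. For symplectic matrices, $F_{m+1}=F_{m-1}$.

For $1\le k\le m$, let $\mathcal V_k\subset\Lambda^k\CC^{2m}$ be spanned by the products $x_1\wedge\dots\wedge x_k$ of vectors that are mutually orthogonal for the symplectic form. This is an irreducible representation of $Sp(2m,\CC)$. By the symplectic singular value decomposition, the restriction of $\Lambda^kB$ to $\mathcal V_k$ retains the two largest singular values, $s_1\cdots s_k$ and $s_1\cdots s_{k-1}s_{k+1}$. We write $R_n$ for the restriction of $\Lambda^k\Pi_n$.

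We will use the following standard facts \cite{bq}. Consider a product $P_n$ of $n$ i.i.d.\ invertible complex matrices, such that $\|P_1\|$ and $\|P_1^{-1}\|$ have finite means. Suppose the semigroup generated by their support is \emph{strongly irreducible}, so that it preserves no finite union of proper nonzero subspaces. Suppose it is also \emph{proximal}, so that some element has a simple eigenvalue of strictly largest modulus. Then:
\begin{enumerate}
\item[(F1)] The top Lyapunov exponent $\Gamma$ is simple.
\item[(F2)] $n^{-1}\E\ln\|P_nv\|\to\Gamma$, uniformly over unit vectors $v$.
\item[(F3)] Each fixed matrix element $p_n$ of $P_n$ satisfies $n^{-1}\ln|p_n|\to\Gamma$ almost surely.
\end{enumerate}

\subsection{Separation of the Lyapunov exponents}

We check these hypotheses for $R_n$ at every $\lambda\ne0$, using the algebraic method of Goldsheid and Margulis \cite{gm}. Let $\mathcal G$ be the real Zariski closure of the semigroup generated by the transfer matrices. It is a group. Let $\mathfrak g$ be its real Lie algebra, and put $\mathfrak h=\mathfrak g+i\mathfrak g$.

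Let $E_{ab}$ denote the matrix units. If $T$ and $T'$ differ only in the sign of neuron $a$, then $V-V'=\pm2\lambda E_{aa}$, and
\begin{equation}
\begin{split}
TT'^{-1}&=\begin{pmatrix}1&V-V'\\0&1\end{pmatrix},\\
T'^{-1}T&=\begin{pmatrix}1&0\\V'-V&1\end{pmatrix}.
\end{split}
\end{equation}
The powers of a shear are Zariski dense in its one-parameter group. Thus $\mathfrak g$ contains the rank one matrices with $\lambda E_{aa}$ in either off-diagonal block.

It follows that $\mathfrak h$ contains the root spaces $\pm2\varepsilon_a$ of $\mathfrak{sp}(2m,\CC)$ and, by taking commutators, the whole diagonal Cartan subalgebra. It therefore contains every root component of each of its elements. One such element is
\begin{equation}
TJT^{-1}=\begin{pmatrix}-1&2V\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Choosing $U=U_*$ gives the root $\varepsilon_a+\varepsilon_b$ for each edge $ab$ of $U_*$. Commutators with $-2\varepsilon_a$ and $-2\varepsilon_b$ give $\pm(\varepsilon_a-\varepsilon_b)$, and connectedness then gives all roots. Hence $\mathfrak h=\mathfrak{sp}(2m,\CC)$. If a finite union of subspaces of $\mathcal V_k$ is invariant, each of its components is preserved by $\mathfrak g$, and so by $\mathfrak h$. This proves strong irreducibility.

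Since $\mathfrak g\cap i\mathfrak g$ is an ideal of the simple algebra $\mathfrak h$, either $\mathfrak g=\mathfrak h$ or $\mathfrak g$ is a real form of $\mathfrak h$. The real forms $\mathfrak{sp}(p,q)$ consist of quaternionic matrices, which have even complex rank, so they are excluded. The identity component of $\mathcal G$ is thus $Sp(2m,\CC)$ or a conjugate of $Sp(2m,\mathbb R)$. A Zariski dense subsemigroup of a connected semisimple real group contains a loxodromic element \cite{gm,bq}. In both of our cases this is a matrix whose $2m$ eigenvalues have distinct moduli, and it is proximal on every $\mathcal V_k$. By (F1),
\begin{equation}\label{eq:simple}
\gamma_1(\lambda)>\dots>\gamma_m(\lambda)>0\qquad(\lambda\ne0).
\end{equation}

\subsection{Fluctuations of long products}

Below, $K$ is a compact subset of $\CC\setminus\{0\}$. Constants $C,c>0$ may depend on $K$ and $\epsilon$, but not on $n$ or $\lambda$. We call an event \emph{likely} if its probability is at least $1-Ce^{-cn}$. The estimates of this subsection are of a standard type \cite{bq}, but we need them uniformly in $\lambda$.

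First, for each $\lambda\in K$ and each unit vector $v\in\mathcal V_k$, it is likely that
\begin{equation}\label{eq:ldt}
n(\Gamma_k-\epsilon)\le\ln\|R_nv\|\le F_k(\Pi_n)\le n(\Gamma_k+\epsilon).
\end{equation}
To see this, fix $\lambda_0$. By (F2), there is a length $n_0$ for which $n_0^{-1}\inf_v\E\ln\|R_{n_0}v\|$ and $n_0^{-1}\E F_k(\Pi_{n_0})$ both differ from $\Gamma_k(\lambda_0)$ by less than $\epsilon/3$. This remains true for $\lambda$ near $\lambda_0$. Cut the product into blocks of length $n_0$. Then $\ln\|R_nv\|$ is a sum of bounded increments whose conditional means obey the first bound, and $F_k(\Pi_n)$ is at most a sum of bounded independent terms whose means obey the second. Taking expectations gives $|\Gamma_k(\lambda)-\Gamma_k(\lambda_0)|\le\epsilon/3$, so the exponents are continuous. The Azuma--Hoeffding inequality and a finite cover of $K$ give Eq.~(\ref{eq:ldt}).

Second, it is likely that
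\begin{equation}\label{eq:upper}
F_k(\Pi_n(\lambda))\le n[\Gamma_k(\lambda)+\epsilon]\quad\text{for all }\lambda\in K .
\end{equation}
Indeed, apply Eq.~(\ref{eq:ldt}) with $\epsilon/3$ on a neighborhood of $K$. By Markov's inequality, it is likely that the set of $\lambda$ violating the upper bound has exponentially small area. On that set we still have $F_k\le Cn$. Equation~(\ref{eq:upper}) now follows from the submean inequality, on disks of a fixed radius over which $\Gamma_k$ varies by less than $\epsilon/3$.

Third, joining a random product to any fixed symplectic matrix $B$ costs a bounded amount on average:
\begin{equation}\label{eq:join}
0\le\E\big[F_k(\Pi_n)+F_k(B)-F_k(\Pi_nB)\big]\le C_0 ,
\end{equation}
with $C_0$ independent of $n$, $B$, and $\lambda\in K$. To prove it, take unit vectors $v,w\in\mathcal V_k$. The sine of the angle between $R_jv$ and $R_jw$ is at most
\begin{equation}
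\frac{\exp[F_{k-1}(\Pi_j)+F_{k+1}(\Pi_j)]}{\|R_jv\|\,\|R_jw\|}.
\end{equation}
Since $\Gamma_{k-1}+\Gamma_{k+1}-2\Gamma_k=\gamma_{k+1}-\gamma_k<0$, Eq.~(\ref{eq:ldt}) shows that the mean of this sine is at most $Ce^{-cj}$. The logarithmic growth in one step is a Lipschitz function of the direction. Summing over steps gives
\begin{equation}
\E\,\big|\ln\|R_nv\|-\ln\|R_nw\|\big|\le C .
\end{equation}
Letting $w$ run over an orthonormal basis yields $\E[F_k(\Pi_n)-\ln\|R_nv\|]\le C_0$. We obtain Eq.~(\ref{eq:join}) by taking $v$ along the image of the vector that $\Lambda^kB$ stretches most.

Because $T_j^{\mathsf T}=JT_jJ$, the matrices $\Pi_n^{\mathsf T}$ and $J\Pi_nJ$ have the same distribution. Thus Eq.~(\ref{eq:join}) also holds with $B\Pi_n$ in place of $\Pi_nB$. It also shows that $\E F_k(\Pi_n)-C_0$ is superadditive, so that
\begin{equation}\label{eq:mean}
0\le\E F_k(\Pi_n)-n\Gamma_k\le C_0 .
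\end{equation}

\subsection{Resonances}\label{sec:res}

Fix $k$. We call $\lambda$ an \emph{$\epsilon$-resonance} of a segment of $n$ cells if the product over that segment has $F_k<n[\Gamma_k(\lambda)-\epsilon]$. The elements of $R_n$ in a fixed orthonormal basis are polynomials in $\lambda$ of degree at most $kn$. Let $\mathcal Z$ be the set of zeros of those that do not vanish identically. It has at most $Cn$ points. We claim that both of the following are likely, for some $c_1=c_1(K,\epsilon)\in(0,1]$:
\begin{enumerate}
\item[(R1)] Every $\epsilon$-resonance in $K$ lies within $e^{-c_1n}$ of $\mathcal Z$.
\item[(R2)] Two given disjoint segments of $n$ cells have no common $\epsilon$-resonance in $K$.
\end{enumerate}

For (R1), let $c\le1$ be the rate in Eq.~(\ref{eq:ldt}) for $\epsilon/2$. Choose a net in $K$ with mesh $d=e^{-cn/3}$ and $O(d^{-2})$ points. It is likely that no net point is an $\epsilon/2$-resonance. Given $\lambda\in K$, take a net point $\lambda'$ within $d$ of it, and let $p$ be the element of $R_n$ that is largest at $\lambda'$. If every zero of $p$ is at least $knd$ from $\lambda$, factoring $p$ gives
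\begin{equation}
|p(\lambda')/p(\lambda)|\le\big(1+1/(kn)\big)^{kn}\le e .
\end{equation}
By the continuity of $\Gamma_k$, $\lambda$ is then not an $\epsilon$-resonance for large $n$. This proves (R1) with $c_1=c/4$.

For (R2), put $\epsilon'=\min(\epsilon,c_1)/5$ and condition on the first segment, which fixes its set $\mathcal Z$. Let $R'$ be the product over the second segment, which is independent of the first. It is likely that $\|R'(z)\|\ge e^{n[\Gamma_k(z)-\epsilon']}$ at all points $z\in\mathcal Z$ in a fixed neighborhood of $K$, and that Eq.~(\ref{eq:upper}) holds for $R'$ on this neighborhood with $\epsilon'$. If $\lambda\in K$ is within $e^{-c_1n}$ of such a point $z$, the Schwarz lemma on the disk of radius $1/n$ about $z$ gives, for large $n$,
\begin{equation}
\begin{split}
\|R'(\lambda)-R'(z)\|&\le2n\,e^{n[\Gamma_k(z)+2\epsilon'-c_1]}\\
&\le\tfrac12\|R'(z)\| .
\end{split}
\end{equation}
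Hence $\lambda$ is not an $\epsilon$-resonance of the second segment. Together with (R1), this proves (R2).

\section{Localized and extended states}\label{sec:states}

\subsection{Eigenvalues between the contours}\label{sec:count}

The duality relation for block tridiagonal matrices \cite{molinaridet} reads
\begin{equation}\label{eq:duality}
|\det(\lambda-M)|=e^{-mgN}\,|\det(\Pi_N-e^{gN})| .
\end{equation}
For bounded i.i.d.\ factors with bounded inverses, the spectral radius of a product almost surely grows at the rate of the top Lyapunov exponent \cite{aounsert}. Applying this to the exterior powers shows that, at fixed $\lambda$, the eigenvalues of $\Pi_N$ have moduli $e^{N\gamma_a+o(N)}$. For fixed $\lambda\in D_k(g)$ we thus have, almost surely,
\begin{equation}
N^{-1}\ln|\det(\lambda-M)|\to\Gamma_k(\lambda)+(m-k)g .
\end{equation}

By Fubini's theorem, this convergence almost surely holds at almost every point of $D_k(g)$. Subharmonic functions that are locally uniformly bounded above, and converge almost everywhere to a finite limit, converge in $L^1_{\rm loc}$ \cite{hormander}. Taking the Laplacian gives the first assertion of Result 1. The last assertion follows from Eq.~(\ref{eq:upper}), since $\|\Pi_N\|<e^{gN}$ throughout a compact subset of $D_0(g)$ for large $N$.

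We record two consequences. First, the same argument with (F3) shows that the zeros of each element of $R_N$, given weight $1/(mN)$, have limiting distribution $\mu_k$ away from the origin. Second, $D_m(0)=\CC\setminus\{0\}$, so $\mu_m$ is the density of states of the unbiased ring there. In particular, $\mu_m$ is supported in the disk $|\lambda|\le2+u_{\max}$.

\subsection{Eigenstates between the contours}

We follow the strategy of excluding double resonances used for Hermitian chains and strips \cite{jz,ms}, with (R2) playing this role in the complex plane. The link between resonances and eigenstates is the following inequality. For invertible matrices $A,B$ and any vector $X$,
\begin{equation}\label{eq:wedge}
\begin{split}
e^{F_k(BA)}\|X\|\le{}&e^{F_{k-1}(B)+F_k(A)}\|BX\|\\
&+e^{F_k(B)+F_{k+1}(A)}\|A^{-1}X\| .
\end{split}
\end{equation}
To prove it, let $v$ be a unit vector stretched most by $\Lambda^k(BA)$, and put $\omega=(\Lambda^kA)v$. Let $\iota$ be contraction with the unit covector dual to $X$. Then
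\begin{equation}
\|X\|\,\omega=X\wedge\iota\omega+\iota(X\wedge\omega).
\end{equation}
Apply $\Lambda^kB$ and take norms. Since $\|\iota\|\le1$ and $X\wedge\omega=(\Lambda^{k+1}A)(A^{-1}X\wedge v)$, the two terms give the two terms of Eq.~(\ref{eq:wedge}).

Now take a compact $K\subset D_k(g)$, and let $\epsilon$ be so small that
\begin{equation}
\alpha=\gamma_k-g-5\epsilon,\qquad\beta=g-\gamma_{k+1}-5\epsilon
\end{equation}
are positive on $K$. Let $n=\lceil C_1\ln N\rceil$ with $C_1$ large. With probability at least $1-N^{-2}$, every segment of $n$ cells obeys Eq.~(\ref{eq:upper}) for $F_{k-1}$, $F_k$, and $F_{k+1}$, and no two disjoint segments of $2n$ cells share an $\epsilon$-resonance in $K$. By the Borel--Cantelli lemma, this almost surely holds for all large $N$.

Consider an eigenstate with eigenvalue $\lambda\in K$. Suppose $\lambda$ is not an $\epsilon$-resonance of the segment $[j-n,j+n)$. Apply Eq.~(\ref{eq:wedge}) to $X_j$, with $A$ and $B$ the products over the two halves of this segment. We obtain
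\begin{equation}\label{eq:step}
\begin{split}
y_j&\le e^{4n\epsilon}\big[e^{-n(\gamma_k-g)}y_{j+n}+e^{-n(g-\gamma_{k+1})}y_{j-n}\big]\\
&\le\max\big(e^{-n\alpha}y_{j+n},\ e^{-n\beta}y_{j-n}\big).
\end{split}
\end{equation}
This is impossible at the maximum $j_0$, so the segment about $j_0$ is resonant. Every segment disjoint from it is then nonresonant, and Eq.~(\ref{eq:step}) holds at $j=j_0+s$ whenever $2n\le s\le N-2n$.

Iterate Eq.~(\ref{eq:step}), moving each time to the neighbor that attains the maximum. The path must leave this range of $s$, since otherwise $y_j$ would vanish. If it leaves on the left, it has gained a factor of at most $e^{-\beta(s-2n)}$. If it leaves on the right, the factor is at most $e^{-\alpha(N-s-2n)}$. Since $n=O(\ln N)$, this gives Eq.~(\ref{eq:loc}) after renaming $\epsilon$. For the remaining values of $s$ the bound is trivial, and Result 1 is proved.

Left eigenstates satisfy the same equation as $\Sigma_j\psi_j$ on the reflected ring, and reversing a segment does not change $F_k$. They are therefore localized within $O(\ln N)$ cells of the same center, with the two decay rates exchanged.

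\subsection{Eigenstates on the contours}

To prove Result 2, we first show that eigenvalues cannot cluster too tightly. Fix the disorder and $\lambda$. The polynomial $\det(w-\Pi_N)$ is monic of degree $2m$ in $w$, so its modulus is below $e^{-8mN}$ only within $e^{-4N}$ of a root. With $w=e^{gN}$, this happens for a set of $g\ge0$ of measure at most $4me^{-4N}$.

Sum this bound over the $O(N^2e^{2N})$ points of a square grid of spacing $e^{-N}$ in the disk $|\lambda|\le N$. The result is summable in $N$. By the Borel--Cantelli lemma, Fubini's theorem, and Eq.~(\ref{eq:duality}), almost every $g$ has the following property: almost surely, for large $N$, $|\det(\lambda-M)|\ge e^{-(8+g)mN}$ at every grid point.

All eigenvalues have modulus at most $r_{\max}=2\cosh g+u_{\max}$. Suppose a disk of radius $r\in[e^{-N},1/4]$ contains $n_r\ge1$ of them. At the grid point nearest its center, the determinant has modulus at most $(2r)^{n_r}(2r_{\max}+1)^{mN}$. Comparing the two bounds gives
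\begin{equation}\label{eq:cluster}
n_r\le\frac{CN}{\ln(1/r)} .
\end{equation}
We fix such a $g$. We also exclude the countably many $g$ for which some $\mu_k$ gives positive mass to the contour $\gamma_k=g$.

Fix $\eta>0$. Let $K$ be the annulus $r_0\le|\lambda|\le r_{\max}$, and for $\delta'\le\eta/8$ let
\begin{equation}
O_k=\{\lambda\in K:\ |\gamma_k(\lambda)-g|\le\delta'\}.
\end{equation}
By Section~\ref{sec:count}, the part of $K$ outside all the $O_k$ contains a fraction at most $\rho(g)+o(1)$ of the eigenvalues.

Suppose that $\lambda\in O_k$ is $\eta$-localized, and that the corresponding $y$ is largest at $j$. The ratio of successive values of $y$ is bounded above and below. We can therefore fix in advance a number $Q=Q(\eta)$ of evenly spread cut points, such that one of them, $i$, has $y_i\le e^{-\eta N/2}y_j$. Take $i<j<i+N$, and let $A$ and $B$ be the products over $[i,j)$ and $[j,i+N)$, of lengths $n_1$ and $n_2$.

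With probability tending to one, all segments of all lengths $n\le N$ obey $F_l\le n\Gamma_l+\eta N/32$ on $K$, for every $l$. This follows from Eq.~(\ref{eq:upper}) for $n\ge\sqrt N$, and is trivial for smaller $n$. Equation~(\ref{eq:wedge}) then gives
\begin{equation}
\begin{split}
e^{F_k(BA)-N\Gamma_k}&\le e^{-7\eta N/16}\big[e^{n_2(g-\gamma_k)}+e^{n_1(\gamma_{k+1}-g)}\big]\\
&\le2e^{-5\eta N/16}.
\end{split}
\end{equation}
Thus $\lambda$ is an $\eta/4$-resonance of the whole ring, cut open at one of the $Q$ points.

By (R1), $\lambda$ lies within $e^{-c_1N}$ of a zero of a matrix element of one of these $Q$ products. By Section~\ref{sec:count}, the number of such zeros this close to $O_k$ is at most $CQN[\mu_k(O_k)+o(1)]$ in probability. By Eq.~(\ref{eq:cluster}), each zero accounts for at most $C/c_1$ eigenvalues. Using Eq.~(\ref{eq:cluster}) once more for the disk $|\lambda|<r_0$, we find that, in probability,
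\begin{equation}
\rho_{N,\eta}\le\rho(g)+\frac{CQ}{c_1}\sum_k\mu_k(O_k)+\frac{C}{\ln(1/r_0)}+o(1).
\end{equation}
Neither $Q$ nor $c_1$ depends on $\delta'$. Letting $\delta'\to0$ and then $r_0\to0$ gives $\rho_{N,\eta}\le\rho(g)+o(1)$ in probability.

For the reverse inequality, choose compact subsets of the $D_k(g)$ whose interiors carry total mass greater than $\rho(g)-\delta$. By Eq.~(\ref{eq:loc}) at $s=\lfloor N/2\rfloor$, all eigenvalues in them are $\eta$-localized once $\eta$ is small. This proves Result 2.

\section{Persistence of localized states}\label{sec:persist}

So far, nothing prevents $\Gamma_k$ from being harmonic in $D_k(g)$, which would leave no density between the contours. To exclude this, we first examine ordered ladders, and then show that their spectral features survive the disorder.

\subsection{Ladder without disorder}

Repeat one cell $(\Sigma,U_*)$ indefinitely, and let $\Gamma_k^0$ be the sum of the $k$ largest exponents of this ordered ladder. Define $q(z)=|\ln|w||$, where $z=w+1/w$. The nonnegative exponents are the values of $q$ at the eigenvalues of $\lambda\Sigma-U_*$. The function $q$ vanishes exactly on $[-2,2]$ and is harmonic elsewhere. Its level curves are confocal ellipses, so for $y>0$ the value $q(x+iy)$ is even in $x$ and strictly increasing in $|x|$.

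Take a purely excitatory cell, $\Sigma=1$, and let $e_1\le\dots\le e_m$ be the eigenvalues of $U_*$. Then
\begin{equation}\label{eq:pure}
\Gamma_k^0(\lambda)=\max_{|I|=k}\ \sum_{a\in I}q(\lambda-e_a).
\end{equation}
Let $1\le k\le m-1$. Since $e_1<e_m$, there are indices $a$ and $b=a+m-k$ with $e_a<e_b$. Consider the vertical half-line
\begin{equation}
L_k=\{(e_a+e_b)/2+iy:\ y>0\}.
\end{equation}
On $L_k$, the maximum in Eq.~(\ref{eq:pure}) is attained both by omitting the indices $a,\dots,b-1$ and by omitting $a+1,\dots,b$. These two harmonic sums differ by $q(\lambda-e_a)-q(\lambda-e_b)$, which changes sign across $L_k$. If $\Gamma_k^0$ were harmonic near a point of $L_k$, the minimum principle would make it equal to both sums there. Hence $L_k$ lies in the support of $\nabla^2\Gamma_k^0$.

\subsection{Ladder with random sign disorder}

We now show that, for any such ordered ladder and any $1\le k\le m$,
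\begin{equation}\label{eq:support}
\operatorname{supp}\nabla^2\Gamma_k^0\setminus\{0\}\ \subset\ \operatorname{supp}\mu_k .
\end{equation}
The principle that a crossing of eigenvalue moduli obstructs harmonicity of a Lyapunov exponent is due to Deroin and Dujardin \cite{dd}, and to Martin-Baillon in higher dimension \cite{mb}. Their random walks generate a group as a semigroup. Our products contain no inverses, so we give a direct argument based on rare ordered stretches.

Let $\varphi\ge0$ be smooth, with compact support away from the origin, and suppose that $\zeta=\int\Gamma_k^0\,\nabla^2\varphi>0$. We must show that $\int\varphi\,d\mu_k>0$. For a finite sequence $W$ of cells, with product $\Pi_W$, put
\begin{equation}
\mathcal N(W)=\int F_k(\Pi_W)\,\nabla^2\varphi\ d^2\lambda .
\end{equation}
Subharmonicity gives $\mathcal N(W)\ge0$ for \emph{every} $W$.

For the ordered sequence of length $\ell$, bounded convergence gives $\mathcal N/\ell\to\zeta$. Call a block of $\ell$ cells \emph{special} if $\mathcal N>\ell\zeta/2$. For large $\ell$, the special blocks form an open set containing a point of the support of the disorder, so they have probability $p>0$.

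Take a random sequence $W$ made of $n_b=\lceil1/p\rceil$ blocks $W_i$ of length $\ell$. Then $n_bp\le2$, and some block is special with probability at least $1-e^{-1}>1/2$. For each $i$, write $\Pi_W=B_i\Pi_{W_i}A_i$ and define the loss at the two junctions,
\begin{equation}
d_i=F_k(B_i)+F_k(\Pi_{W_i})+F_k(A_i)-F_k(\Pi_W)\ge0 .
\end{equation}
The three factors are independent. Two applications of Eq.~(\ref{eq:join}) give $\E[d_i\,|\,W_i]\le2C_0$ on the support of $\varphi$.

If $W_i$ is special, the positivity of $\mathcal N$ on the two outer pieces gives
\begin{equation}
\mathcal N(W)\ge\frac{\ell\zeta}{2}-\int d_i\,|\nabla^2\varphi| .
\end{equation}
If no block is special, we use $\mathcal N(W)\ge0$. Bounding the loss by its sum over all special blocks and taking expectations, we obtain
\begin{equation}
\E\,\mathcal N(W)\ge\frac{\ell\zeta}{4}-2C_0\,n_bp\int|\nabla^2\varphi| .
\end{equation}
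Equation~(\ref{eq:mean}) then yields
\begin{equation}
2\pi m\,n_b\ell\int\varphi\,d\mu_k\ge\frac{\ell\zeta}{4}-5C_0\int|\nabla^2\varphi| .
\end{equation}
The constant $C_0$ does not depend on $\ell$, so the right side is positive for large $\ell$. This proves Eq.~(\ref{eq:support}). In particular, $L_k\subset\operatorname{supp}\mu_k$ for $1\le k\le m-1$.

It remains to show that $L_k$ meets $D_k(g)$. By Eq.~(\ref{eq:simple}), the open sets $\{\gamma_{k+1}<g\}$ and $\{\gamma_k>g\}$ cover $L_k$. The second contains the far end of $L_k$, because $\gamma_k\to\infty$ as $|\lambda|\to\infty$ by Eq.~(\ref{eq:expansion}), which is derived independently below. Since $L_k$ is connected, the two sets overlap on $L_k$ as soon as the first one meets it. A point of the overlap lies in the open set $D_k(g)$ and in the support of $\mu_k$. Therefore
\begin{equation}\label{eq:criterion}
g>\inf_{L_k}\gamma_{k+1}\quad\Longrightarrow\quad\mu_k\big(D_k(g)\big)>0 .
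\end{equation}
We have $\|T_j\|\le1+|\lambda|+u_{\max}$, and the foot of $L_k$ has modulus at most $u_{\max}$. The infimum is thus at most $\ln(1+2u_{\max})$, which proves the first part of Result 3.

\subsection{The two-leg ladder and the diabolic point}

For $U_j=u\sigma_x$, the half-line $L_1$ is the positive imaginary axis. At $\lambda=0$ the transfer matrix is not random, and $\Gamma_2(0)=2q(u)=2g_c$. Since $\gamma_2\le\Gamma_2/2$ and $\Gamma_2$ is upper semicontinuous, $\inf_{L_1}\gamma_2\le g_c$. By Eq.~(\ref{eq:criterion}), the region between the two contours carries a positive fraction of the states for every $g>g_c$.

For smaller $g$, use the ordered ladder with one excitatory and one inhibitory leg. It has $\Gamma_2^0=2q(\sqrt{\lambda^2+u^2})$. This function is nonnegative and vanishes at $\lambda=iu$, but does not vanish identically near that point, so it is not harmonic there. By Eq.~(\ref{eq:support}), $iu\in\operatorname{supp}\mu_2$, and so $\rho(g)>0$ for $g<\gamma_2(iu)$. Equation~(\ref{eq:criterion}) gives $\rho(g)>0$ for $g>\gamma_2(iu)$. The only value not covered is $g=\gamma_2(iu)>0$, and only if it does not exceed $g_c$. This completes the proof of Result 3.

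For $u=2.5$, Ref.~\cite{huang} finds numerically that $\gamma_1$ is smallest at the origin, so that the inner contour first appears at the diabolic value $g_c$. This coincidence does not hold for all $u$. At $\lambda=u$, an excitatory rung has $V=u(1-\sigma_x)$ and an inhibitory rung has $V=-u(1+\sigma_x)$, and the product of these two matrices is zero. In
\begin{equation}
T_2T_1=\begin{pmatrix}V_2V_1-1&-V_2\\V_1&-1\end{pmatrix},
\end{equation}
the term $V_2V_1$ therefore vanishes with probability $1/8$. For large $u$, the norm of $T_2T_1$ is $O(u)$ in this case and $O(u^2)$ otherwise. Hence
\begin{equation}
\gamma_1(u)\le\tfrac12\E\ln\|T_2T_1\|\le\tfrac{15}{16}\ln u+C ,
\end{equation}
whereas $g_c\ge\ln(u/2)$. For large $u$ there is thus a wide interval $\gamma_1(u)<g<g_c$. Throughout it, the inner contour $\gamma_1=g$ already exists, and by Result 1 it encloses a hole in the spectrum around $\lambda=u$.

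\section{Strong directional bias}\label{sec:strong}

\subsection{Reduction to a matrix Brownian motion}

For large $g$ the contours lie at large $|\lambda|$, where the intracell couplings act as weak noise. We treat this regime by a diffusion limit, in the spirit of the weak disorder theory of Lyapunov exponents \cite{ssb}. Write $\lambda=re^{i\theta}$ with $r\ge2u_{\max}+2$, and introduce the matrix Riccati variables
\begin{equation}
Z_j=\lambda\Sigma_j-U_j-Z_{j-1}^{-1},\qquad Z_0^{-1}=0 .
\end{equation}
By induction, $\|Z_j^{-1}\|\le2/r$. The product $\Pi_n$ sends $(x,0)$ to $(x',Z_n^{-1}x')$, where $x'=Z_n\cdots Z_1x$. Wedge products of vectors $(x,0)$ belong to $\mathcal V_k$. By (F2), $\Gamma_k$ is therefore the mean growth rate of any nonzero vector under $\Lambda^k(Z_n\cdots Z_1)$.

Let $S_j=\Sigma_j\cdots\Sigma_1$ and $S_0=1$. The $S_j$ with $j\ge1$ are again independent, uniformly distributed sign matrices. Then $Z_n\cdots Z_1=\lambda^nS_n\Xi_n$, where $\Xi_0=1$ and
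\begin{equation}\label{eq:xi}
\begin{split}
\Xi_j&=(1+\Delta_j)\,\Xi_{j-1},\\
\Delta_j&=-\lambda^{-1}S_j(U_j+Z_{j-1}^{-1})S_{j-1}.
\end{split}
\end{equation}
Since $S_j$ has mean zero and is independent of $U_j$ and of the past, the $\Delta_j$ are martingale differences of size $O(1/r)$.

We follow this process for $\tau r^2$ steps. The terms containing $Z_{j-1}^{-1}$ sum to a martingale of variance $O(\tau/r^2)$, which vanishes in the limit. The matrices $S_jU_jS_{j-1}$ with $j\ge2$ form a bounded, stationary, one-dependent sequence of martingale differences. Their distinct entries are uncorrelated, and entry $ab$ has variance $v_{ab}=\E(U_j)_{ab}^2$. By the martingale central limit theorem, $\sum_{j\le\tau r^2}\Delta_j$ converges in law, as a process, to $e^{-i\theta}\mathcal B(\tau)$. Here the $\mathcal B_{ab}$ are independent real Brownian motions with variances $v_{ab}\tau$.

Solutions of a linear stochastic equation converge in law when the driving martingales do, provided their mean quadratic variations stay bounded \cite{kp}. Hence $\Xi_{\lfloor\tau r^2\rfloor}$ converges in law to the solution of the It\^o equation
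\begin{equation}\label{eq:sde}
d\Xi=e^{-i\theta}\,d\mathcal B\ \Xi,\qquad\Xi(0)=1 .
\end{equation}
The argument applies along any sequence with $r\to\infty$ and $\arg\lambda\to\theta$. It also allows any initial signs $S_0$ and any initial value with $\|Z_0^{-1}\|\le2/r$.

In each step of Eq.~(\ref{eq:xi}), the mean square Hilbert--Schmidt norms of $\Xi_j$ and $\Xi_j^{-1}$ grow by a factor $1+O(r^{-2})$, because the terms linear in $\Delta_j$ average to zero. They thus stay bounded at fixed $\tau$. The logarithms of the norms used below are therefore uniformly integrable, and their means converge as well.

\subsection{Lyapunov exponents at large $|\lambda|$}

Let $f_1(\theta)\ge\dots\ge f_m(\theta)$ be the Lyapunov exponents of Eq.~(\ref{eq:sde}), and put $\Phi_k=f_1+\dots+f_k$. Since $v_{aa}=0$ and $E_{ab}^2=0$ for $a\ne b$, the It\^o and Stratonovich forms of the equation agree. It follows that $\det\Xi=1$ and $\Phi_m=0$.

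By the support theorem for diffusions \cite{sv}, the support of $\Xi(1)$ is the closed group generated by the matrices $\exp(xe^{-i\theta}E_{ab})$, with $x$ real and $v_{ab}>0$. Put $H_{ab}=E_{aa}-E_{bb}$. Successive commutators show that the Lie algebra of this group contains $e^{-2i\theta}H_{ab}$, $e^{-3i\theta}E_{ab}$, and $e^{-4i\theta}H_{ab}$. Because
\begin{equation}
2\cos(2\theta)\,e^{-2i\theta}-e^{-4i\theta}=1,
\end{equation}
it also contains $H_{ab}$.

The pairs with $v_{ab}>0$ form a connected graph. The group therefore contains every positive diagonal matrix of determinant one, and the complex span of its Lie algebra is $\mathfrak{sl}(m,\CC)$. It is thus proximal and strongly irreducible on each $\Lambda^k\CC^m$. By (F1), for every $\theta$,
\begin{equation}\label{eq:fsimple}
f_1(\theta)>\dots>f_m(\theta),
\end{equation}
and consequently $\Phi_k(\theta)>0$ for $1\le k\le m-1$.

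To compare these exponents with those of the ladder, cut $\Xi_j$ into blocks of $n=\lfloor\tau r^2\rfloor$ steps. Conditioning on the past gives
\begin{equation}
\begin{split}
\inf\E\ln\|(\Lambda^k\Xi_n)v\|&\le n(\Gamma_k-k\ln r)\\
&\le\sup\E\ln\|\Lambda^k\Xi_n\| ,
\end{split}
\end{equation}
where the extrema run over the initial data $S_0,Z_0^{-1}$ and over unit vectors $v$. Let $r\to\infty$ and $\arg\lambda\to\theta$, passing to a subsequence on which nearly minimizing vectors $v$ converge. Every limit point of $r^2(\Gamma_k-k\ln r)$ then lies between $\tau^{-1}\inf_v\E\ln\|\Lambda^k\Xi(\tau)v\|$ and $\tau^{-1}\E\ln\|\Lambda^k\Xi(\tau)\|$.

By (F2), both bounds tend to $\Phi_k(\theta)$ as $\tau\to\infty$ through the integers. Convergence along every such sequence implies that $\Phi_k$ is continuous and that the convergence is uniform in $\theta$. We conclude that, for $1\le a\le m$ and uniformly in $\theta$,
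\begin{equation}\label{eq:expansion}
\gamma_a(re^{i\theta})=\ln r+\frac{f_a(\theta)+o(1)}{r^2}.
\end{equation}

\subsection{The fraction of localized states}

The term $k=m$ in Eq.~(\ref{eq:rho}) vanishes for large $g$, because $\mu_m$ has bounded support. For $k<m$, use the coordinates $\lambda=e^{g_0+s+i\theta}$. By Eq.~(\ref{eq:expansion}), the subharmonic function $e^{2g_0}(\Gamma_k-k\ln|\lambda|)$ converges locally uniformly to $e^{-2s}\Phi_k(\theta)$ as $g_0\to\infty$. Taking Laplacians,
\begin{equation}\label{eq:measure}
e^{2g_0}\,d\mu_k\to\frac{e^{-2s}}{2\pi m}\,ds\,d\nu_k(\theta),\qquad\nu_k=4\Phi_k+\Phi_k'' .
\end{equation}
The measures on the left are positive. Hence $\nu_k$ is a positive measure, and the convergence holds against continuous functions of compact support. The total mass of $\nu_k$ is $4\int\Phi_k\,d\theta>0$.

For a continuous weight $w$ of compact support, Fubini's theorem gives
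\begin{equation}
\begin{split}
&\int w(g-g_0)\,e^{4g}\mu_k\big(D_k(g)\big)\,dg\\
&\qquad=\int d\mu_k(\lambda)\int_{\gamma_{k+1}(\lambda)}^{\gamma_k(\lambda)}w(g-g_0)\,e^{4g}\,dg .
\end{split}
\end{equation}
By Eq.~(\ref{eq:expansion}), the inner integral vanishes outside a fixed bounded range of $s$. In that range it equals
\begin{equation}
e^{2g_0}\big[e^{2s}w(s)\,(f_k-f_{k+1})+o(1)\big],
\end{equation}
uniformly in $s$ and $\theta$. Summing over $k$ and using Eq.~(\ref{eq:measure}), we find that $\int w(g-g_0)e^{4g}\rho(g)\,dg$ tends to $\kappa\int w$, with
\begin{equation}\label{eq:kappa2}
\kappa=\frac{1}{2\pi m}\sum_{k=1}^{m-1}\int(f_k-f_{k+1})\,d\nu_k .
\end{equation}
Every term is strictly positive by Eq.~(\ref{eq:fsimple}). Approximating the indicator of $[0,h]$ from above and below by continuous weights gives Eq.~(\ref{eq:law}).

Because each $\Phi_k''$ is a finite measure, the $f_a$ are Lipschitz. Summation by parts in $k$, with $\Phi_0=\Phi_m=0$, and integration by parts in $\theta$ turn Eq.~(\ref{eq:kappa2}) into Eq.~(\ref{eq:kappa}).

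For the two-leg ladder, $v_{12}=v_{21}=u^2$. Rescaling time gives $f_1=-f_2=u^2f(\theta)$, where $f$ does not depend on $u$. At $u=1$, It\^o's formula gives $\E\|\Xi(\tau)v\|^2=e^\tau\|v\|^2$, so $f\le1/2$ by Jensen's inequality. Thus $\kappa=\kappa_0u^4$ with $0<\kappa_0\le1$, and Result 4 is proved.

\section{Discussion}\label{sec:discussion}

We have shown that the Lyapunov contours separate localized from extended states in rings of excitatory and inhibitory clusters, for any cluster size and for both fixed and random symmetric internal couplings. With two or more channels, a strong bias does not complete the delocalization, contrary to the conclusion drawn for the ladder in Ref.~\cite{huang}. The remaining localized states are not left over from the unbiased ring. Their eigenvalues have modulus close to $e^g$, whereas the unbiased and open boundary spectra lie in $|\lambda|\le2+u_{\max}$. They occur where the bias has overcome some channels but not others. A single chain, including the SSH chain, has no such region.

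These states are easy to miss in a ring of fixed size. By Eq.~(\ref{eq:expansion}), the two decay rates in Eq.~(\ref{eq:loc}) are $O(e^{-2g})$, and by Result 4 the number of localized states is of order $Ne^{-4g}$ on average over $g$. For the linearized dynamics of a neural network, they mean that a strongly biased ring, if it is long enough, still has an extensive number of modes confined to small parts of the network.

Several questions remain open. We have established the $e^{-4g}$ law after averaging over an arbitrarily short fixed window of $g$. A pointwise version would require finer control of $\mu_k$ across the thin regions $D_k(g)$. Result 2 holds for almost every $g$, and for the two-leg ladder with $u>2$ we have not excluded one exceptional bias at or below $g_c$. Finally, it would be interesting to treat clusters whose internal coupling strengths are asymmetric, for which the transfer matrices are no longer symplectic.

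\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{hn} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{gk} I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. \textbf{80}, 2897 (1998); Eigenvalue curves of asymmetric tridiagonal random matrices, arXiv:math-ph/0011003.
\bibitem{fz} J. Feinberg and A. Zee, Phys. Rev. E \textbf{59}, 6433 (1999).
\bibitem{ahn} A. Amir, N. Hatano, and D. R. Nelson, Phys. Rev. E \textbf{93}, 042310 (2016).
\bibitem{molinari} L. G. Molinari, Non-Hermitian spectra and Anderson localization, J. Phys. A \textbf{42}, 265204 (2009).
\bibitem{gs} I. Goldsheid and S. Sodin, Real eigenvalues in the non-Hermitian Anderson model, Ann. Appl. Probab. \textbf{28}, 3075 (2018).
\bibitem{sunhu} K. Sun and H. Hu, Lyapunov formulation of band theory for disordered non-Hermitian systems, arXiv:2507.09447.
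\bibitem{huang} R. Huang and D. R. Nelson, Banded non-Hermitian random matrices, neural networks, and eigenvalue degeneracies, arXiv:2605.19072.
\bibitem{silvestrov} P. G. Silvestrov, Localization in an imaginary vector potential, Phys. Rev. B \textbf{58}, R10111 (1998).
\bibitem{bq} Y. Benoist and J.-F. Quint, \emph{Random Walks on Reductive Groups} (Springer, 2016). Facts (F1)--(F3) go back to Furstenberg, Guivarc'h and Raugi, and Le Page.
\bibitem{gm} I. Ya. Goldsheid and G. A. Margulis, Russ. Math. Surv. \textbf{44}(5), 11 (1989).
\bibitem{molinaridet} L. G. Molinari, Determinants of block tridiagonal matrices, Linear Algebra Appl. \textbf{429}, 2221 (2008).
\bibitem{aounsert} R. Aoun and C. Sert, Law of large numbers for the spectral radius of random matrix products, Amer. J. Math. \textbf{143}, 995 (2021), Theorem 1.1.
\bibitem{hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1990), Theorem 4.1.9.
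\bibitem{jz} S. Jitomirskaya and X. Zhu, Commun. Math. Phys. \textbf{370}, 311 (2019).
\bibitem{ms} D. Macera and S. Sodin, Anderson localisation for quasi-one-dimensional random operators, Ann. Henri Poincar\'e \textbf{23}, 4227 (2022).
\bibitem{dd} B. Deroin and R. Dujardin, Random walks, Kleinian groups, and bifurcation currents, Invent. Math. \textbf{190}, 57 (2012).
\bibitem{mb} F. Martin-Baillon, Lyapunov exponents and stability properties of higher rank representations, arXiv:2011.00902.
\bibitem{ssb} C. Sadel and H. Schulz-Baldes, Ann. Probab. \textbf{38}, 2224 (2010).
\bibitem{kp} T. G. Kurtz and P. Protter, Ann. Probab. \textbf{19}, 1035 (1991).
\bibitem{sv} D. W. Stroock and S. R. S. Varadhan, in \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, Vol. III (1972), p. 333.
\end{thebibliography}

\end{document}
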